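\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\bS}{\mathbf S}
\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbf T}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\lcm}{lcm}

\title[The Picard group of a Delsarte surface]
{A short proof of Degtyarev's theorem\\on the Picard group of a Delsarte surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Degtyarev's rank formula, torsion bounds, and primitivity theorems for
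Delsarte surfaces are derived from the local topology at the vertices of one
real triangle and from nine explicit rational functions.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$, and (co)homology has integral coefficients.

\subsection{Statement of the problem}
The plane $\Phi:=\{z_0+z_1+z_2+z_3=0\}\subset\mathbb P^3$ contains the seven
lines
\[
R_l:=\{z_l=0\},\quad 0\le l\le3,\qquad L_i:=\{z_0+z_i=0\},\quad 1\le i\le3.
\]
Let $R$ be the union of the first four and $V$ the union of all seven. The
lines $R_l$ are in general position, so the group $\GG:=\pi_1(\Phi\sm R)$ is
free abelian of rank~$3$, see~\cite{Z}. It is generated by their meridians
$t_0,\dots,t_3$, with $t_0t_1t_2t_3=1$.

A \emph{finite quotient}, that is, an epimorphism $\alpha\colon\GG\to G$ onto
a finite group, defines a covering of $\Phi$ ramified over~$R$. Resolving its
singularities gives the \emph{Delsarte surface} $\Phi[\alpha]$. Birationally,
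the surfaces in $\mathbb P^3$ with a nondegenerate four-term equation are all
of this form, see~\cite{Sh}. Let $V[\alpha]\subset\Phi[\alpha]$ be the
preimage of~$V$. Its inclusion $\iota$ induces a map
\[
\iota_*\colon H_2(V[\alpha])\to\NS(\Phi[\alpha])\subset H_2(\Phi[\alpha])/\Tors,
\]
and we put
\[
\bS[\alpha]:=\operatorname{Im}\iota_*,\qquad
\bK[\alpha]:=\Ker\iota_*,\qquad
\bT[\alpha]:=\Tors\bigl(\NS(\Phi[\alpha])/\bS[\alpha]\bigr).
\]
By Shioda's work~\cite{Sh}, $\bS[\alpha]$ has finite index in the
N\'eron--Severi lattice if $|G|$ is prime to~$6$. The problem is to count the
relations between the components of $V[\alpha]$ and to bound the group
$\bT[\alpha]$, which measures how far their span is from being primitive.

\subsection{Principal results}
Consider the nine subgroups
\[
\GG_{ij}:=\langle t_i,t_j\rangle,\quad 0\le i<j\le3,\qquad
\GG_i:=\langle t_it_j,t_it_k\rangle,\quad\{i,j,k\}=\{1,2,3\}.
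\]
The symbol $*$ will stand for any of these nine subscripts (pairs being
unordered). Put $G_*:=G/\alpha(\GG_*)$. Let $\varepsilon$ be the character of
$\GG$ sending every $t_l$ to~$-1$. Set $\delta[\alpha]:=1$ if $\varepsilon$
factors through~$G$, and $\delta[\alpha]:=0$ otherwise. We write $\ell$ for
the least number of generators of an abelian group and $\exp$ for its
exponent.

Our goal is a simple proof of the main theorem of Degtyarev's paper~\cite{D2}.

\begin{theorem}[see \S\ref{S.main}]\label{th.main}
Every finite quotient $\alpha\colon\GG\to G$ satisfies
\[
\rank\bK[\alpha]=\sum_{0\le i<j\le3}|G_{ij}|+\sum_{1\le i\le3}|G_i|
 -3-\delta[\alpha].
\]
Moreover, $\ell(\bT[\alpha])\le6+\delta[\alpha]$, and $\bT[\alpha]$ is
annihilated by $(\exp G)^3/|G|$.
\end{theorem}

The same count of generators yields the sharper results of \cite{D1,D2} for
special surfaces.

\begin{theorem}[see \S\ref{s.Fermat} and \S\ref{S.special}]\label{th.free}
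The group $\bT[\alpha]$ vanishes if
\begin{enumerate}
\item $G=\GG/m\GG$ \textup(Fermat surfaces\textup), or
\item $\alpha(t_0)=1$ \textup(surfaces unramified at infinity\textup), or
\item $G$ is cyclic.
\end{enumerate}
For a diagonal surface, $G=\GG/\langle t_1^{m_1},t_2^{m_2},t_3^{m_3}\rangle$,
one has
\begin{enumerate}\setcounter{enumi}{3}
\item $\ell(\bT[\alpha])\le\delta[\alpha]$, and $|\bT[\alpha]|$ divides
$\lcm_{i<j}\gcd(m_i,m_j)/\gcd(m_1,m_2,m_3)$.
\end{enumerate}
\end{theorem}

The Fermat case answers a question of Aoki and Shioda~\cite{AS}, and the
cyclic case a conjecture of Shimada and Takahashi~\cite{ST}. The proof of
Theorem~\ref{th.main} in \cite{D1,D2}, surveyed in~\cite{D3}, starts from a
presentation of $\pi_1(\Phi\sm V)$ computed by braid monodromy. From it one
obtains a module $B$ whose torsion is $\bT[\alpha]$. The rank of $B$ is
deduced from Shioda's computation for Fermat surfaces, and the length bound
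from a study of the torsion in each layer of a filtration, in terms of several
families of auxiliary integers.

We need neither the presentation, nor Shioda's computation, nor the torsion of
the layers. Relations visible at three triple points show that $B$ is built
from quotients of the nine modules $\Z[G_*]$. Nine rational functions show
that $B$ maps onto each of these modules. Hence $B$ has $\sum|G_*|$
generators, and its rank falls short of this number at no more than two
characters: by $9-3$ at the trivial one and by $3-2$ at~$\varepsilon$. This
gives the rank formula and the bound $6+\delta[\alpha]$ at once, and we never
have to know whether our relations are complete. In the cyclic case, dividing
one relation by $t-1$ replaces the analysis of the minors of a $9\times6$
matrix in all characteristics in \cite[\S5]{D2}.

Several ingredients are borrowed, although they are proved here. The
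reduction to~$B$, the relations, the filtration (up to minor changes), and the
use of a covering Fermat surface to bound the exponent are
Degtyarev's~\cite{D1,D2}. The triangle is the image of Pham's
simplex~\cite{P}, which Degtyarev and Shimada~\cite{DS} applied to Fermat
varieties by way of intersection numbers. The nine functions correspond to the
nine components of the characteristic variety of the non-Fano
arrangement~$V$. These components and the special role of $\varepsilon$ were
found by Cohen and Suciu~\cite{CS}.

\subsection{Contents of the paper}
Section~\ref{S.prelim} fixes the notation and lists the nine functions.
Section~\ref{S.top} contains the topological input. Theorem~\ref{th.main},
which includes the Fermat case, is proved in \S\ref{S.main}. The remaining
cases of Theorem~\ref{th.free} occupy \S\ref{S.special}.

\section{Preliminaries}\label{S.prelim}

\subsection{Conventions}\label{s.conv}
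Rank, length $\ell$, and torsion of a module are those of the underlying
abelian group. If this group $M$ is finitely generated, then
$\ell(M)=\rank M+\ell(\Tors M)$. We write
$\varphi_n(t):=1+t+\dots+t^{n-1}$.

Fix $\alpha$ and abbreviate
\[
m:=\exp G,\qquad\delta:=\delta[\alpha],\qquad N:=\textstyle\sum_*|G_*|.
\]
Let $Y\to\Phi\sm R$ and $U\to\Phi\sm V$ be the unramified $G$-coverings
defined by~$\alpha$. Thus $U=\Phi[\alpha]\sm V[\alpha]$ and
$\pi_1(Y)=H_1(Y)=\Ker\alpha\cong\Z^3$.

We use the standard fact that, for a curve $C$ in a smooth connected
surface~$Z$, the map $\pi_1(Z\sm C)\to\pi_1(Z)$ is onto, with kernel normally
generated by meridians, one for each irreducible component of~$C$.

\subsection{The nine functions}\label{s.nine}
From now on, $(i,j,k)$ is a \emph{cyclic} permutation of $(1,2,3)$, and
$s_i:=t_jt_k=(t_0t_i)^{-1}$. Then
\begin{equation}\label{eq.groups}
\GG_{jk}=\langle s_i,t_k\rangle,\qquad
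\GG_{0i}=\langle s_i,t_i\rangle,\qquad
\GG_i=\langle s_j,s_k\rangle.
\end{equation}
The quotients of $\GG$ by these subgroups are cyclic, generated respectively
by~$t_0$, by~$t_k$, and by any one of the four~$t_l$. Define maps
$f_*\colon\Phi\sm R\to\C^\times$ by
\[
f_{jk}:=-\frac{z_i}{z_0},\qquad f_{0i}:=-\frac{z_j}{z_k},\qquad
f_i:=\frac{z_0z_i}{z_jz_k}.
\]
The homomorphism $\GG\to\pi_1(\C^\times)=\Z$ induced by $f_*$ sends $t_l$ to
the exponent of~$z_l$. It is therefore onto, with kernel~$\GG_*$. On $\Phi$ we
have
\begin{equation}\label{eq.f}
1-f_{jk}=\frac{z_0+z_i}{z_0},\quad
1-f_{0i}=\frac{z_j+z_k}{z_k},\quad
1-f_i=\frac{(z_i+z_j)(z_i+z_k)}{z_jz_k}.
\end{equation}
The divisors of these functions on $\Phi\sm R$ are $L_i$, $L_i$, and
$L_j+L_k$, respectively.

\section{The topology of a Delsarte surface}\label{S.top}

\subsection{The reduction}
Let $B$ be the kernel of the epimorphism $H_1(U)\to H_1(Y)$. It is a
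$\Z[G]$-module, and $H_1(U)\cong B\oplus\Z^3$ as a group.

\begin{lemma}[cf.~\cite{D2}]\label{lem.red}
One has $\rank\bK[\alpha]=\rank B+3$ and
$\bT[\alpha]\cong\Tors H_1(U)=\Tors B$.
\end{lemma}

\begin{proof}
Put $X:=\Phi[\alpha]$ and $D:=V[\alpha]$. By the duality $H^3(X,D)=H_1(U)$,
the exact sequence of the pair becomes
\[
H^2(X)\xrightarrow{\ \iota^*\ }H^2(D)\longrightarrow H_1(U)
 \xrightarrow{\ \kappa\ }H_1(X).
\]
The map $\kappa$ factors through the free abelian group $H_1(Y)=\Ker\alpha$,
so it kills the torsion. Its image is finite, because $t_l^m\in H_1(Y)$ is
represented by a loop bounding a disc in~$X$. Hence $\Coker\iota^*=\Ker\kappa$
has the same rank and torsion as $H_1(U)$.

As $D$ is a curve, $H_2(D)$ is free and $H^2(D)$ is its dual. Thus
$\Coker\iota^*$ is the cokernel of the transpose of
$\iota_*\colon H_2(D)\to H_2(X)/\Tors$. By the Smith normal form, its rank is
$\rank\Ker\iota_*$ and its torsion is isomorphic to $\Tors\Coker\iota_*$. The
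last group is $\bT[\alpha]$, since $\NS(X)$ is primitive in $H_2(X)/\Tors$ by
the Lefschetz $(1,1)$-theorem.
\end{proof}

\subsection{Relations from a triangle}
In the chart $z_0=-1$, the open real triangle
$\Delta:=\{z_1,z_2,z_3>0\}\subset\Phi$ is contractible and disjoint from~$V$.
We use it as the base point and fix one of its lifts $\tilde\Delta\subset U$.
The $\Z[G]$-module $A:=H_1(U,G\tilde\Delta)$ contains $H_1(U)$. A loop
$x\in\pi_1(\Phi\sm V)$ has an image $\bar x\in G$, and its lift starting in
$\tilde\Delta$ has a class $[x]\in A$. Concatenation of lifts gives Fox's rule
$[xy]=[x]+\bar x[y]$. In particular,
\begin{equation}\label{eq.comm}
(\bar x-1)[y]=(\bar y-1)[x]\quad\text{whenever $xy=yx$}.
\end{equation}

\begin{lemma}\label{lem.rel}
There are generators $c_1,c_2,c_3$ of the module $B$ and elements
$a_1,a_2,a_3$ of $A$ such that $c_i$ is a lifted meridian of $L_i$ and
\begin{equation}\label{eq.rel}
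(s_i-1)c_i=0,\qquad(t_k-1)c_i=(t_j-1)a_k-(t_k-1)a_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_i$ be a small positive circle about $R_i$, starting in $\Delta$ next to
the open side $z_i=0$. This side meets no other line of~$V$, so the class of
$x_i$ does not depend on its position along the side. Put $a_i:=[x_i]$.

Near the vertex $z_j=z_k=0$, the curve $V$ is the cone $z_jz_k(z_j+z_k)=0$,
the last factor defining~$L_i$. The functions $z_j+z_k$ and $z_j/(z_j+z_k)$
identify the complement of this cone with $\C^\times\times(\C\sm\{0,1\})$, and
the positive quadrant with $(0,\infty)\times(0,1)$. The loops $x_j,x_k$ become
the standard loops about $0,1$ in the second factor. The positive loop $y$ in
the first factor commutes with both. A meridian of $L_i$ runs once around $0$
in the first factor and once around $\infty$ in the second, so
$\mu_i:=y(x_jx_k)^{-1}$ is such a meridian. Since the cone is invariant under
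scaling, all these loops and homotopies can be taken near the vertex.

Put $c_i:=[\mu_i]$. As $\bar\mu_i=1$, we have $\bar y=s_i$ and
$[y]=c_i+a_j+t_ja_k$. Applying \eqref{eq.comm} with $x=\mu_i$ and with $x=x_k$
gives \eqref{eq.rel}.

The kernel of $\pi_1(U)\to\pi_1(Y)=H_1(Y)$ is that of
$\pi_1(\Phi\sm V)\to\GG$, so it is generated by the conjugates of
$\mu_1,\mu_2,\mu_3$. Its image $B$ is therefore spanned by the classes
$[x\mu_ix^{-1}]=\bar xc_i$.
\end{proof}

Put $w_i:=(t_k-1)c_i$ and $v_i:=(t_i-1)w_i$. Both are fixed by~$s_i$. By
\eqref{eq.rel}, the vector $(w_i)$ is the cross product of $(t_i-1)$ and
$(a_i)$. Hence
\begin{equation}\label{eq.sum}
v_1+v_2+v_3=0.
\end{equation}

\subsection{Nine quotients of $B$}
A lower bound for $B$ comes from winding numbers.

\begin{lemma}\label{lem.quot}
For each $*$ there is an epimorphism of modules $p_*\colon B\to\Z[G_*]$. It
sends $c_i$ to an element of $G_*$ if $f_*\equiv1$ on~$L_i$, and to $0$
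otherwise.
\end{lemma}

\begin{proof}
Let $n:=|G_*|$. The map $\GG\to\Z$ induced by $f_*$ takes $\Ker\alpha$
onto~$n\Z$. So $f_*=g^n$ for a holomorphic function $g$ on~$Y$, and $G$ acts
on $g$ through a faithful character of~$G_*$. The $n$ factors $g-\zeta$,
$\zeta^n=1$, of $f_*-1$ have no zeros in~$U$. Up to constant multiples, $G_*$
permutes them simply transitively. Their winding numbers thus form an
equivariant map $H_1(U)\to\Z[G_*]$.

Consider a component of the preimage of $L_i$ in~$Y$. If $f_*\equiv1$
on~$L_i$, exactly one factor vanishes along it, and it does so to first order
by \eqref{eq.f}. Otherwise no factor does. This gives the values on the~$c_i$.
The first case occurs for at least one~$i$, whence the surjectivity.
\end{proof}

\section{Proof of Theorem~\ref{th.main}}\label{S.main}

\subsection{The filtration}\label{s.filt}
Put $u:=(s_2-1)v_1=-(s_2-1)v_3$, and consider the following list of elements
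of $B$ and subgroups of~$\GG$:
\begin{equation}\label{eq.list}
\begin{array}{ccccccccc}
c_1&c_2&c_3&w_1&w_2&w_3&v_2&v_1&u\\
\GG_{23}&\GG_{13}&\GG_{12}&\GG_{01}&\GG_{02}&\GG_{03}&\GG_1&\GG_3&\GG_2.
\end{array}
\end{equation}
\emph{Modulo the submodule generated by the elements to its right, each
element is fixed by the subgroup below it.} Indeed, use \eqref{eq.groups} and
\eqref{eq.sum}:
\begin{itemize}
\item $c_i$ is fixed by $s_i$, and by $t_k$ modulo $w_i$;
\item $w_i$ is fixed by $s_i$, and by $t_i$ modulo $v_1,v_2$;
\item $v_2\equiv-v_3$ is fixed by $s_2$ and $s_3$ modulo $v_1$;
\item $v_1$ is fixed by $s_1$, and by $s_2$ modulo $u$;
\item $u$ is fixed by $s_1$ and $s_3$.
\end{itemize}
So $B$ has a filtration with nine factors $Q_*$, where $Q_*$ is a quotient of
$\Z[G_*]$. In particular,
\begin{equation}\label{eq.length}
\ell(B)\le\textstyle\sum_*\ell(Q_*)\le N.
\end{equation}

\subsection{The rank and the length}
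For a character $\chi$ of~$G$, let $b(\chi)$ be its multiplicity in
$B\otimes\C$, and let $\nu(\chi)$ be the number of subscripts $*$ such that
$\chi$ is trivial on~$\GG_*$. Then $\sum_\chi\nu(\chi)=N$. The filtration
gives $b(\chi)\le\nu(\chi)$, and Lemma~\ref{lem.quot} gives $b(\chi)\ge1$ if
$\nu(\chi)\ge1$. Hence $b(\chi)=\nu(\chi)$ unless $\nu(\chi)\ge2$.

Any three of the $t_l$ generate~$\GG$, and so does any one of them together
with~$\GG_i$. Thus two distinct subgroups $\GG_*$ generate~$\GG$, unless both
are among $\GG_1,\GG_2,\GG_3$, in which case they generate
$\langle s_1,s_2,s_3\rangle=\Ker\varepsilon$. This leaves two characters to
examine. For each, the eigenspace is spanned by the projections of
$c_1,c_2,c_3$.
\begin{itemize}
\item If $\chi=1$, then $\nu=9$. The maps $p_{01},p_{02},p_{03}$ show that the
three projections are independent, so $b=3$.
\item If $\delta=1$ and $\chi=\varepsilon$, then $\nu=3$. Relation
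\eqref{eq.sum} becomes $4(c_1+c_2+c_3)=0$. The map $p_1$ kills the projection
of $c_1$ but not that of~$c_2$, and $p_2$ does the opposite. So $b=2$.
\end{itemize}
Summing over $\chi$ and using \eqref{eq.length}, we obtain
\begin{equation}\label{eq.rank}
\rank B=N-6-\delta,\qquad\ell(\Tors B)=\ell(B)-\rank B\le6+\delta.
\end{equation}
By Lemma~\ref{lem.red}, these are the first two assertions of the theorem.

\subsection{Fermat surfaces: proof of Theorem~\ref{th.free}(1)}\label{s.Fermat}
By \eqref{eq.rank}, to prove that $\bT[\alpha]=0$ it suffices to save
$6+\delta$ generators in \eqref{eq.length}. Note that $\ell(Q_*)\le d$ if
$Q_*$ is annihilated by a monic polynomial of degree $d$ in a generator
of~$G_*$.

Let $G=\GG/m\GG$, so that all $|G_*|=m$. The element $w_i=(t_k-1)c_i$ is
annihilated by $\varphi_m(t_k)$, and $t_k$ generates each of
$G_{0i},G_1,G_2,G_3$. Each of the last six elements in \eqref{eq.list} is a
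multiple of some~$w_i$. Hence the last six factors have length at most $m-1$,
which saves six generators.

If $\delta=1$, that is, $m=2r$, we need one more. Let $x$ and $y$ denote the
actions of $t_1$ and $t_3$ on $\Z[G]v_1$; then $t_2$ acts as~$y^{-1}$. Since
$v_1=(t_1-1)(t_3-1)c_1$, we have
\begin{equation}\label{eq.xy}
\varphi_{2r}(x)=\varphi_{2r}(y)=0.
\end{equation}
The relation $(s_3-1)u=0$ reads $(xy^{-1}-1)(xy-1)=0$, which is the same as
$x+x^{-1}=y+y^{-1}$. Now
\[
\psi(t):=t^{1-r}\varphi_{2r}(t)/(t+1)=t^{1-r}+t^{3-r}+\dots+t^{r-1}
\]
is an integral polynomial in $t+t^{-1}$, so $\psi(x)v_1=\psi(y)v_1$. By
\eqref{eq.xy}, both $x$ and $y$ act on this element as~$-1$. Therefore
\[
\psi(x)u=(xy-1)\psi(x)v_1=0.
\]
As $t^{r-1}\psi(t)$ is monic of degree $2r-2$, we get $\ell(Q_2)\le2r-2$, as
required.\qed

\subsection{The exponent}\label{s.exp}
Suppose that $\Ker\alpha'\subset\Ker\alpha$ has index $d$ and that
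$\bT[\alpha']=0$. The corresponding map $U'\to U$ is an unramified covering of
degree~$d$, and the transfer followed by the projection,
$H_1(U)\to H_1(U')\to H_1(U)$, is multiplication by~$d$. By
Lemma~\ref{lem.red} the middle group has no torsion, so $d\,\bT[\alpha]=0$.
By \S\ref{s.Fermat} we may take $\Ker\alpha'=m\GG$, for which $d=m^3/|G|$.
This finishes the proof of Theorem~\ref{th.main}.\qed

\section{Special Delsarte surfaces}\label{S.special}

Below we use that $\varphi_a(t^{-1})=t^{1-a}\varphi_a(t)$ and that, by
Euclid's algorithm,
\begin{equation}\label{eq.Euclid}
(\varphi_a,\varphi_b)=(\varphi_{\gcd(a,b)})\quad\text{as ideals of $\Z[t]$}.
\end{equation}

\subsection{Unramified surfaces: proof of Theorem~\ref{th.free}(2)}
If $\alpha(t_0)=1$, then $\delta=0$ and the six groups $G_{jk}$, $G_i$ are
trivial. So $\rank B=\sum_i|G_{0i}|$. On the other hand, $c_i$ is fixed by
$\langle s_i,t_0\rangle=\GG_{0i}$, whence $\ell(B)\le\sum_i|G_{0i}|$.\qed

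\subsection{Cyclic surfaces: proof of Theorem~\ref{th.free}(3)}\label{s.cyclic}
Let $t$ generate $G$, and write $\alpha(t_i)=t^{m_i}$ with $m_i>0$. Put
$\beta_i:=\varphi_{m_i}(t)$ and $\sigma_i:=\varphi_{m_j+m_k}(t)$, so that
$t_i-1$ and $s_i-1$ act as $(t-1)\beta_i$ and $(t-1)\sigma_i$. By
\eqref{eq.rel},
\[
w_i=(t-1)\beta_kc_i=(t-1)(\beta_ja_k-\beta_ka_j).
\]
The first expression shows that $\sigma_iw_i=\varphi_m(t)w_i=0$. The second
shows that the elements $v_i':=\beta_iw_i$ satisfy $v_1'+v_2'+v_3'=0$.

In \eqref{eq.list}, replace $v_2,v_1,u$ by $v_2'$, $v_1'$, and
$u':=\sigma_2v_1'=-\sigma_2v_3'$. Repeat \S\ref{s.filt} for the last six
elements, with $\beta_i,\sigma_i$ in place of $t_i-1,s_i-1$. The new factors
$Q_{0i}$ and $Q_i$ are annihilated by the ideals
\[
(\varphi_m,\sigma_i,\beta_i)=(\varphi_{|G_{0i}|})\quad\text{and}\quad
(\varphi_m,\sigma_j,\sigma_k)=(\varphi_{|G_i|}),
\]
respectively; the equalities follow from \eqref{eq.groups} and
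\eqref{eq.Euclid}. This saves six generators.

If $\delta=1$, then $m$ is even and all $m_i$ are odd, so $t+1$ divides
$\varphi_m$ and all~$\sigma_i$. As it divides~$\sigma_2$, the two expressions
for $u'$ show that $u'$ is annihilated by the quotients of $\varphi_m$,
$\sigma_1$, $\sigma_3$ by $t+1$, hence by $\varphi_{|G_2|}/(t+1)$. This saves
a seventh generator. In both cases $\ell(B)\le N-6-\delta=\rank B$.\qed

\begin{example}
Let $m=12$ and $(m_1,m_2,m_3)=(1,11,3)$. For this surface, \eqref{eq.sum} and
$s_ic_i=c_i$ do not suffice to define~$B$, see \cite[\S6.4]{D2}. The orders
$|G_*|$, listed as in \eqref{eq.list}, are $1,1,1,1,1,3,4,2,2$, and
$\delta=1$. So $\rank B=16-7=9$. The bounds just found for the lengths of the
factors are $1,1,1,0,0,2,3,1,0$, which also add up to~$9$.
\end{example}

\subsection{Diagonal surfaces: proof of Theorem~\ref{th.free}(4)}
Here $|G_{0i}|=n_i:=\gcd(m_j,m_k)$ and $|G_i|=n:=\gcd(m_1,m_2,m_3)$, and
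$\delta=1$ exactly when $n$ is even. We return to the filtration of
\S\ref{s.filt}.

On $\Z[G]c_i$ we have $t_j=t_k^{-1}$, hence $t_k^{n_i}=1$. It follows that
$\varphi_{n_i}(t_j)$ and $\varphi_{n_i}(t_k)$ annihilate~$w_i$, so
$\ell(Q_{0i})\le n_i-1$. It also follows that $v_i$ is divisible by each of
$t_1-1$, $t_2-1$, $t_3-1$, and so is annihilated by $\varphi_{m_l}(t_l)$ for
$l=1,2,3$. On $Q_1,Q_2,Q_3$ each $t_l$ acts as $t_1^{\pm1}$. By
\eqref{eq.Euclid}, these three factors are annihilated by $\varphi_n(t_1)$.
We have saved six generators, so $\ell(\bT[\alpha])\le\delta$.

Suppose that $n_1=n_2=n_3=n$. Then $v_1=-v_2-v_3$ is annihilated by both
$\varphi_n(t_3)$ and $\varphi_n(t_1)$. If $n=2r$, this is \eqref{eq.xy}, and
the argument following it saves a seventh generator. Thus $\bT[\alpha]=0$ for
either parity of~$n$.

In general, let $n':=\lcm(n_1,n_2,n_3)$, and let $\alpha'$ be the diagonal
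quotient with exponents $m_l':=\lcm(m_l,n')$. If the valuations of the $m_l$
at a prime are $a\le b\le c$, then those of $n,n'$ are $a,b$ and those of the
$m_l'$ are $b,b,c$. Hence $\bT[\alpha']=0$ by the previous paragraph, and
$\Ker\alpha'$ has index $n'/n$ in $\Ker\alpha$. By \S\ref{s.exp}, the cyclic
group $\bT[\alpha]$ has order dividing $n'/n$.\qed

\end{document}
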